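\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amssymb, cite}

\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\zero}{\mathbf{0}}

\begin{document}
\title[Rapid Ultrafilters from Extremally Disconnected Groups]
{Rapid Ultrafilters from Countable\\ Extremally Disconnected Groups:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of Sipacheva's theorem that a rapid ultrafilter exists whenever some
countable extremally disconnected Boolean group has open subgroups whose intersection has empty
interior. The proof needs only the nondiscreteness of the group, so it also yields the more
general theorem of Reznichenko and Sipacheva.
\end{abstract}

\maketitle

\section{Preliminaries}

In 1967 Arhangel'skii~\cite{Arh} asked whether a nondiscrete Hausdorff extremally disconnected
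group can be constructed in ZFC. Such groups exist under additional axioms
(see, e.g.,~\cite{Sirota, Malykhin}). Sipacheva~\cite{S} showed that a countable Boolean example
having open subgroups whose intersection has empty interior gives rise to a rapid ultrafilter,
and Reznichenko and Sipacheva~\cite{RS} extended this to all countable examples. By a theorem of
Miller~\cite{Miller}, it is consistent with ZFC that there are no rapid ultrafilters.

The proof in~\cite{S} passes to a quotient and builds a basis adapted to the subgroups. It then
obtains the ultrafilter either by counting or, through Zelenyuk's results~\cite{Z} on partially
selective ultrafilters, as a selective image of a $P$-point. The paper~\cite{RS} develops the
theory of vast sets and uses it to construct a nonclosed discrete set. A second argument then
produces either a selective ultrafilter (under an extra assumption, which suffices for the
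theorem of~\cite{S}) or two disjoint discrete sets accumulating only at zero.

Here both theorems are proved by a single count. Apart from elementary general topology, we use
only the finite Ramsey theorem for graphs. No quotient, adapted basis, $P$-point, or selective
ultrafilter is needed, and rapidity is checked from the definition.

Several ingredients are borrowed. Bounding the size of a neighborhood of zero by examining sums of
its elements comes from~\cite[Lemma~1]{S}, whose proof is credited there to Reznichenko.
From~\cite{RS} we take the use of sum-free open sets and abstract subgroups of finite index
together with Ramsey's theorem, the diagonal union of finite sets of sums, the passage to
finite-to-one images, and the idea of playing two disjoint discrete sets against extremal
disconnectedness. The simplification lies in treating the first discrete set as just one more
color in Ramsey's theorem. This is possible because its translates are almost disjoint. As a
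result, the same count works whether or not such a set exists, and no second argument is required.

All topological groups are Hausdorff, and hence regular. A space is \emph{extremally
disconnected} if disjoint open sets in it have disjoint closures. A group is \emph{Boolean} if
each of its elements is its own inverse. Such a group is a vector space over $\mathbb Z_2$; we
write it additively, with zero $\zero$.

A subset $S$ of a Boolean group $G$ is \emph{sum-free} if $(S+S)\cap S=\varnothing$. A set
$D\subset G$ is \emph{thin} if $(x+D)\cap(y+D)$ is finite for all distinct $x,y\in G$; this is a
standard notion (see, e.g.,~\cite{PS}). Given a sequence $S_1,S_2,\dots$ of subsets of $G$, we call
a set \emph{null} (for this sequence) if it is contained in $G\setminus\{\zero\}$ and has finite
intersection with each~$S_i$.

A nonprincipal ultrafilter on $\omega$ is \emph{rapid} if, for each $f\colon\omega\to\omega$, it has
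a member $\{a_0<a_1<\cdots\}$ with $a_n>f(n)$ for all $n$. Writing $[0,m]=\{0,\dots,m\}$, we can
restate this requirement on a member $A$ as
\[
|A\cap[0,f(n)]|\le n\quad\text{for all }n\in\omega.
\]
The image of an ultrafilter $\mathcal U$ on $G$ under $\varphi\colon G\to\omega$ is the ultrafilter
$\varphi(\mathcal U)=\{A\subset\omega:\varphi^{-1}(A)\in\mathcal U\}$. It is nonprincipal if
$\mathcal U$ is nonprincipal and $\varphi$ is finite-to-one. Every nondiscrete group carries a
nonprincipal ultrafilter converging to zero: take any ultrafilter containing all punctured
neighborhoods of zero.

We use Ramsey's theorem~\cite{Ramsey} in the following form. For $n\ge4$, let $k(n)$ be the largest
positive integer $k$ such that, whenever the pairs from an $n$-element set are colored with at most
$k$ colors, there are four elements all of whose pairs have the same color. Then $k(n)\to\infty$.

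\section{Statements}

\begin{theorem*}
Let $G$ be a countable nondiscrete extremally disconnected Boolean topological group. Then there is
a finite-to-one map $\varphi\colon G\to\omega$ such that $\varphi(\mathcal U)$ is rapid for every
nonprincipal ultrafilter $\mathcal U$ converging to $\zero$. In particular, a rapid ultrafilter
exists.
\end{theorem*}

The main theorem of~\cite{S} is a special case.

\begin{corollary}[Sipacheva]
If some countable extremally disconnected Boolean topological group has a family of open subgroups
whose intersection has empty interior, then a rapid ultrafilter exists.
\end{corollary}

\begin{proof}
The intersection contains $\zero$ and has empty interior, so the group is nondiscrete.
\end{proof}

The theorem rests on two lemmas, neither of which involves extremal disconnectedness. In both, $G$
is a countable nondiscrete Boolean topological group.

\begin{lemma}\label{l1}
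There are sum-free sets $S_1,S_2,\dots\subset G$ for which every null set is thin and has no
nonzero limit points.
\end{lemma}

\begin{lemma}\label{l2}
Let $S_1,S_2,\dots\subset G$ be sum-free, and let $D\subset G$ be a thin set such that
\begin{equation}\label{eq1}
\zero\notin\overline E\quad\text{for every null set $E$ disjoint from $D$.}
\end{equation}
Then there is a finite-to-one map $\varphi\colon G\to\omega$ such that $\varphi(\mathcal U)$ is
rapid for every nonprincipal ultrafilter $\mathcal U$ converging to $\zero$.
\end{lemma}

We also recover two results of~\cite{RS}. The second is stated there for two sets.

\begin{corollary}
If there is a countable nondiscrete extremally disconnected topological group, then there is a
rapid ultrafilter.
\end{corollary}

\begin{proof}
By Malykhin's theorem~\cite{Malykhin}, every extremally disconnected topological group has an open
Boolean subgroup. Open subgroups inherit nondiscreteness and extremal disconnectedness, so the
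theorem applies.
\end{proof}

\begin{corollary}
If there are no rapid ultrafilters, then every countable nondiscrete Boolean topological group has
infinitely many pairwise disjoint discrete subsets, each with $\zero$ as its unique limit point.
\end{corollary}

\begin{proof}
Take the $S_i$ from Lemma~\ref{l1} and choose null sets recursively. The union $D$ of the finitely
many sets already chosen is null and hence thin. By Lemma~\ref{l2}, it violates~\eqref{eq1}, and
this supplies the next set.
\end{proof}

\section{Proofs}

\begin{proof}[Proof of Lemma~\ref{l1}]
For each $g\ne\zero$, choose an open neighborhood $U_g$ of $\zero$ with $g\notin U_g+U_g+U_g$ and a
linear map $\chi_g\colon G\to\mathbb Z_2$, not necessarily continuous, with $\chi_g(g)=1$. The sets
$g+U_g$ and $\chi_g^{-1}(1)$ are sum-free. List all of them as $S_1,S_2,\dots$\,.

Let $D$ be null. No $g\ne\zero$ is a limit point of $D$, since $D\cap(g+U_g)$ is finite. If
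$x\ne y$ and $w\in(x+D)\cap(y+D)$, then $w+x$ and $w+y$ lie in $D$ and have sum $x+y$. Hence one
of them lies in the finite set $D\cap\chi_{x+y}^{-1}(1)$. This leaves finitely many possibilities
for $w$, so $D$ is thin.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l2}]
Since $G$ is countable and $D$ is thin, we can recursively choose finite sets
$K_0\subset K_1\subset\cdots$ with union $G$ so that
\begin{equation}\label{eq2}
(x+D)\cap(y+D)\subset K_{m+1}\quad\text{for all distinct }x,y\in K_m.
\end{equation}
The map $\varphi(x)=\min\{m:x\in K_m\}$ is finite-to-one.

Put $S_0=D$. Given $f\colon\omega\to\omega$, let
\[
E=\bigcup_{n\ge4}\Bigl((K_{f(n)}+K_{f(n)})\setminus
\bigl(\{\zero\}\cup S_0\cup\dots\cup S_{k(n)-1}\bigr)\Bigr).
\]
The terms of this union are finite and miss $D\cup\{\zero\}$. Each $S_i$ meets only finitely many of
them, because $k(n)\to\infty$. Thus $E$ is null and disjoint from $D$, and~\eqref{eq1} gives a
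neighborhood $V$ of $\zero$ with $(V+V)\cap E=\varnothing$. We claim that
\begin{equation}\label{eq3}
|\varphi(V)\cap[0,f(n)]|<n\quad\text{for all }n\ge4.
\end{equation}

If this fails for some $n$, then $V\cap K_{f(n)}$ contains $n$ points with distinct values of
$\varphi$. The sum of two different such points is nonzero and is not in $E$, so it belongs to
$S_i$ for some $i<k(n)$. Color the pair with the least such $i$. By the definition of $k(n)$, there
are four points $x,y,z,w$ with
\[
\varphi(x)<\varphi(y)<\varphi(z)<\varphi(w)
\]
whose pairwise sums all lie in the same $S_i$. This set is not sum-free, because
$(x+y)+(y+z)=x+z$, so it must be $S_0=D$. But then $w\in(x+D)\cap(y+D)$, and~\eqref{eq2} gives
$\varphi(w)\le\varphi(y)+1\le\varphi(z)$. This contradiction proves~\eqref{eq3}.

Let $A$ be $\varphi(V)$ with all numbers up to $\max_{n<4}f(n)$ removed. Then
$|A\cap[0,f(n)]|\le n$ for all $n\in\omega$. If $\mathcal U$ is a nonprincipal ultrafilter converging
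to $\zero$, then $V\in\mathcal U$, so the nonprincipal ultrafilter $\varphi(\mathcal U)$ contains
$\varphi(V)$ and hence $A$. As $f$ was arbitrary, $\varphi(\mathcal U)$ is rapid.
\end{proof}

\begin{proof}[Proof of the theorem]
Take the $S_i$ from Lemma~\ref{l1}. Null sets are thin, so by Lemma~\ref{l2} it is enough to find a
null set $D$ satisfying~\eqref{eq1}. If no null set has $\zero$ in its closure, take
$D=\varnothing$.

Otherwise, take any null set $D$ with $\zero\in\overline D$, and let $E$ be a null set disjoint from
$D$. By Lemma~\ref{l1}, both sets are closed in the open subspace $G\setminus\{\zero\}$. This
subspace is countable and regular, hence normal, so $D$ and $E$ lie in disjoint open subsets
of~$G$. Extremal disconnectedness gives $\overline D\cap\overline E=\varnothing$, and therefore
$\zero\notin\overline E$.
\end{proof}

\end{document}
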